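\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Principal frequencies under linear deformations]{Log-convexity of
anisotropic principal frequencies and Cheeger constants of convex bodies under
linear deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faifman and Polterovich proved that the first Dirichlet eigenvalue of
$P^{\tau}K$ is log-convex in $\tau$ for every convex body $K$ and every
positive definite matrix $P$. They asked for the same property of the
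$p$-Laplacian and of the Cheeger constant. We prove it, together with its strict
form, in every dimension and for every $1\le p<\infty$, when the gradient is
measured in the $\ell^{p}$-norm of an eigenbasis of $P$. For $p=2$ this is their
theorem. For $p\neq2$ and the Euclidean norm, their question is not settled
here. Our result follows from a Brunn--Minkowski inequality in which the body
and the coefficients of the operator vary at the same time. It holds for
arbitrary sums of $p$-th powers of seminorms, and its exponent is optimal. The
proof transports the law of the logarithmic gradient of a ground state to a
trial density. It needs neither Brownian motion nor log-concavity of the ground
state.
\end{abstract}

\maketitle

\section{Statement of the Problem and Results}

A convex body is a compact convex subset of $\R^{d}$ with non-empty interior.
We write $K^{\circ}$ for the interior of such a body $K$ and $h_{K}$ for its
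support function. For $1\le p<\infty$, the principal frequency of $K$ is
\begin{equation}\label{iso}
 \lambda_{p}(K):=\inf_{0\neq u\in C_{c}^{\infty}(K^{\circ})}
 \frac{\int|\nabla u|^{p}}{\int|u|^{p}} .
\end{equation}
All functions in this note are real. For $p=2$ this is the first Dirichlet
eigenvalue of the Laplacian, and for $p=1$ it is the Cheeger constant.

Stretching $K$ along fixed axes amounts to changing the coefficients of the
operator. An infimum of Rayleigh quotients is concave in coefficients which
enter linearly. So convexity in any parametrization has to come from the
geometry of $K$. For the Laplacian, such a result was found recently.

\begin{theorem}[\cite{FP}]\label{th:FP}
Let $K$ be a convex body and $P$ a positive definite matrix. Then
$\tau\mapsto\lambda_{2}(P^{\tau}K)$ is log-convex on $\R$. It is strictly
log-convex if $\det P=1$ and $P$ is not the identity.
\end{theorem}

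Consequently, $\lambda_{2}$ has a unique minimizer among the volume-preserving
linear images of $K$, up to orthogonal maps. The proof in \cite{FP} applies the
method of the Gaussian B-theorem \cite{CFM} to discretized Brownian paths, and
is therefore tied to $p=2$. The same paper asks whether log-convexity and
uniqueness persist for $1<p<\infty$. It proves log-convexity for $p=1$ in the
plane and conjectures it for $p=1$ in all dimensions.

Besides \eqref{iso}, there is a second standard nonlinear extension of the
Dirichlet eigenvalue,
\begin{equation}\label{ortho}
 \mu_{p}(K):=\inf_{0\neq u\in C_{c}^{\infty}(K^{\circ})}
 \frac{\sum_{i=1}^{d}\int|\partial_{i}u|^{p}}{\int|u|^{p}} .
\end{equation}
For $p>1$ it is the first eigenvalue of the orthotropic, or pseudo,
$p$-Laplacian \cite{BK}. For $p=1$ it is the Cheeger constant of the
$\ell^{1}$-perimeter. Since $\mu_{2}=\lambda_{2}$ in every orthonormal basis,
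the following result contains Theorem~\ref{th:FP}.

\begin{theorem}\label{th:log}
Let $d\ge1$, $1\le p<\infty$, let $K\subset\R^{d}$ be a convex body and let $P$
be a positive diagonal matrix. Then $\tau\mapsto\mu_{p}(P^{\tau}K)$ is
log-convex on $\R$, and strictly so unless $P$ is a multiple of the identity.
Moreover, exactly one positive diagonal matrix $D$ of determinant one minimizes
$\mu_{p}(DK)$.
\end{theorem}

This answers the questions of \cite{FP} for the quantity \eqref{ortho}, for all
$1\le p<\infty$ and all dimensions. It falls short of answering them as they
were posed, that is, for \eqref{iso} with $p\neq2$. Our argument needs the
deformation to act on the weights of a fixed family of seminorms.

Theorem~\ref{th:log} is proved in Section~\ref{sec:log}. It is a consequence of
a stronger and more general inequality. Fix seminorms $N_{1},\dots,N_{m}$ on
$\R^{d}$. For $t\in[0,\infty[^{m}$ we put
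\begin{equation}\label{Edef}
 \cE(K,t):=\inf_{0\neq u\in C_{c}^{\infty}(K^{\circ})}
 \frac{\sum_{i=1}^{m}t_{i}^{p+1}\int N_{i}(\nabla u)^{p}}{\int|u|^{p}} .
\end{equation}
By scaling,
\begin{equation}\label{hom}
 \cE(\alpha K,\beta t)=\alpha^{-p}\beta^{p+1}\,\cE(K,t),\qquad\alpha,\beta>0 .
\end{equation}

\begin{theorem}\label{th:BM}
Let $1\le p<\infty$. For all convex bodies $K_{0},K_{1}\subset\R^{d}$ and all
$t^{0},t^{1}\in[0,\infty[^{m}$,
\begin{equation}\label{BM}
 \cE(K_{0}+K_{1},t^{0}+t^{1})\le\cE(K_{0},t^{0})+\cE(K_{1},t^{1}) .
\end{equation}
In particular, $t\mapsto\cE(K,t)$ is convex for every convex body $K$. This
convexity fails in general if the exponent $p+1$ in \eqref{Edef} is replaced by
any smaller positive number.
\end{theorem}

\begin{remarks}
(i) Let $m=1$, let $N_{1}$ be a norm and write $\Lambda(K):=\cE(K,1)$. The
choice $t^{j}=\Lambda(K_{j})^{-1/p}$ turns \eqref{BM} into
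\[
 \Lambda(K_{0}+K_{1})^{-1/p}\ge\Lambda(K_{0})^{-1/p}+\Lambda(K_{1})^{-1/p}.
\]
This Brunn--Minkowski inequality is due to Brascamp and Lieb \cite{BL} for the
Laplacian and to Colesanti, Cuoghi and Salani \cite{CCS} for the
$p$-Laplacian. See Wang and Xia \cite{WX} for the Finsler Laplacian. In these
works the operator is fixed. The new content of \eqref{BM} is that $t^{0}$ and
$t^{1}$ need not be proportional.

(ii) The seminorms need not be smooth or strictly convex, and need not have
rank one. For $p=1$, the theorem says that the Cheeger constant of $K$ for the
surface tension $\sum_{i}t_{i}^{2}N_{i}$ is convex in $t$.

(iii) Suppose $K$ is invariant under a group of signed permutations that acts
transitively on the coordinate axes. Then the uniqueness in
Theorem~\ref{th:log} forces the minimizer $D$ to be the identity.
\end{remarks}

Our main tool is an inequality for a smooth model problem on a flat torus
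$\T=\R^{d}/\ell\mathbb{Z}^{d}$. For a convex body $L$, let $\cP(L)$ be the set
of probability densities on $\R^{d}$ of the form $\sigma=|v|^{2p}$ with
$v\in C_{c}^{\infty}(L^{\circ})$. We set $b_{\sigma}:=-\nabla\sigma/\sigma$
where $\sigma>0$, and $b_{\sigma}:=0$ elsewhere. Then $\sigma\in C_{c}^{1}$,
$\sigma b_{\sigma}=-\nabla\sigma$, and
$\sigma(|b_{\sigma}|^{2}+|b_{\sigma}|^{p})$ is bounded.

\begin{theorem}\label{th:transport}
Let $F_{1},\dots,F_{m}\in C^{\infty}(\R^{d})$ have positive definite Hessians
and put $F:=\sum_{i}F_{i}$. Let $U,V\in C^{\infty}(\T)$ and $\lambda\in\R$ be
such that $\rho:=e^{-V}$ has integral one and $a:=\nabla V$ satisfies
\begin{equation}\label{EL}
 \dv\big(DF(a)\big)-a\cdot DF(a)+F(a)+U=\lambda .
\end{equation}
Then, for every convex body $L$, every $\sigma\in\cP(L)$ and all
$r_{1},\dots,r_{m}>0$,
\begin{equation}\label{transport}
\begin{split}
 \sum_{i}r_{i}\int_{\R^{d}}\sigma\,F_{i}(r_{i}b_{\sigma})
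 \ge{}&\sum_{i}r_{i}\int_{\T}\rho\,\big[F_{i}(a)+a\cdot DF_{i}(a)\big]\\
 &-\int_{\T}\rho\,h_{L}(\nabla U) .
\end{split}
\end{equation}
\end{theorem}

\begin{remarks}
(i) Equation \eqref{EL} is the Euler--Lagrange equation of the energy
$\int\rho\,[F(-\nabla\log\rho)+U]$ on probability densities. The point of
\eqref{transport} is that its right-hand side is linear in $(r,h_{L})$.

(ii) Bounding a gradient energy from below with the help of Brenier's map
\cite{Br} is an idea of Cordero-Erausquin, Nazaret and Villani \cite{CNV}. The
measure we transport is the law of $\nabla V$ under $e^{-V}$. For convex $V$ it
is the moment measure of Cordero-Erausquin and Klartag \cite{CK}, whose
relation to optimal transport was developed by Santambrogio \cite{Sa}. Here $V$
is periodic, and no convexity of $V$ or $U$ is assumed.
\end{remarks}

\section{Proof of Theorem~\ref{th:BM}}\label{sec:BM}

In this section we derive \eqref{BM} from Theorem~\ref{th:transport} by
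replacing the boundary condition with a steep potential. After that we prove
optimality of the exponent.

The function $\cE(K,\cdot)$ is non-decreasing in each variable. As an infimum
of continuous functions, it is also upper semicontinuous. Hence
$\cE(K,t+(\varepsilon,\dots,\varepsilon))\to\cE(K,t)$ as
$\varepsilon\downarrow0$. We may add the Euclidean norm to the list of
seminorms, with weight zero. It therefore suffices to prove \eqref{BM} when all
$t_{i}^{j}$ are positive and $\sum_{i}N_{i}$ is a norm. Put
\[
 K:=\tfrac12(K_{0}+K_{1}),\qquad t:=\tfrac12(t^{0}+t^{1}),\qquad
 r_{i}^{j}:=t_{i}^{j}/t_{i},\qquad\Lambda:=\cE(K,t).
\]
Then $r_{i}^{0}+r_{i}^{1}=2$ and $h_{K_{0}}+h_{K_{1}}=2h_{K}$. After a
translation, $0\in K^{\circ}$. By \eqref{hom}, we have to show
\begin{equation}\label{goal}
 \cE(K_{0},t^{0})+\cE(K_{1},t^{1})\ge2\Lambda .
\end{equation}

\smallskip\noindent\emph{Step 1: densities.}
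Let $G_{i}(\xi):=t_{i}^{p+1}(N_{i}(\xi)/p)^{p}$ and $G:=\sum_{i}G_{i}$. We
claim that
\begin{equation}\label{dens}
 \Lambda=\inf_{\sigma\in\cP(K)}\int\sigma\,G(b_{\sigma}),\qquad
 \cE(K_{j},t^{j})=\inf_{\sigma\in\cP(K_{j})}\sum_{i}r_{i}^{j}
 \int\sigma\,G_{i}(r_{i}^{j}b_{\sigma}).
\end{equation}
For $\sigma=|v|^{2p}$ we have
$\sigma\,(N_{i}(b_{\sigma})/p)^{p}=N_{i}(\nabla(v^{2}))^{p}$. So \eqref{dens}
says that the infimum in \eqref{Edef} can be restricted to squares of test
functions. Given a test function $u$, take
$v_{\varepsilon}:=u\,(u^{2}+\varepsilon^{2})^{-1/4}$. By dominated convergence,
$v_{\varepsilon}^{2}\to|u|$ in $W^{1,p}$. The Rayleigh quotients of $u$ and
$|u|$ agree, so \eqref{dens} follows.

\smallskip\noindent\emph{Step 2: the model problem.}
Let $K'$ be the open $1$-neighborhood of $K$. Choose $\ell$ so that the closure
of $K'$ lies in $]-\ell/2,\ell/2[^{d}$, and regard $K'$ as a subset of $\T$.
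Fix $U_{0}\in C^{\infty}(\T)$ which is convex on $K'$, vanishes on $K$ and is
positive elsewhere. On $K'$ one may take
\[
 U_{0}(x)=\int_{S^{d-1}}g\big(\omega\cdot x-h_{K}(\omega)\big)\,d\omega ,
\]
with $g$ smooth, convex, zero on $]-\infty,0]$ and positive on $]0,\infty[$.

Let $\eta$ be an even, smooth probability density supported in the unit ball,
and let $\eta_{\delta}:=\delta^{-d}\eta(\cdot/\delta)$. For $0<\delta\le1$ we
set
\[
 F_{i}(\xi):=(G_{i}*\eta_{\delta})(\xi)+\delta|\xi|^{2},\qquad
 F:=\sum_{i}F_{i},\qquad U:=U_{0}/\delta .
\]
Below, $C$ denotes constants that do not depend on $\delta$. We have
$D^{2}F_{i}\ge2\delta$. Jensen's inequality and the homogeneity of $G$ give
\begin{equation}\label{Fbounds}
 F(\xi)\ge G(\xi)+\delta|\xi|^{2},\qquad
 (1+|\xi|)\,|DF(\xi)|\le C\big(1+G(\xi)+\delta|\xi|^{2}\big).
\end{equation}
Also $0\le F_{i}(\xi)\le C(1+|\xi|^{p}+|\xi|^{2})$, and $F_{i}\to G_{i}$
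pointwise as $\delta\downarrow0$. Hence, for every convex body $L$, every
$\sigma\in\cP(L)$ and every $r>0$,
\begin{equation}\label{conv}
 \lim_{\delta\downarrow0}\int\sigma\,F_{i}(rb_{\sigma})
 =\int\sigma\,G_{i}(rb_{\sigma}).
\end{equation}

Lemma~\ref{lem:exist} in the Appendix provides a smooth solution
$(V,\lambda_{\delta})$ of \eqref{EL}, which we normalize by $\int\rho=1$. We
write $z:=DF(a)$ and
\[
 e_{\delta}:=\int_{K'}\rho\,G(a).
\]
Since $\rho\,(\dv z-a\cdot z)=\dv(\rho z)$, integrating \eqref{EL} against
$\rho$ gives $\lambda_{\delta}=\int\rho\,[F(a)+U]$. By \eqref{Fbounds},
\begin{equation}\label{rest}
 \int_{\T\setminus K'}\rho\,G(a)+\delta\int_{\T}\rho\,|a|^{2}+\int_{\T}\rho\,U
 \le\lambda_{\delta}-e_{\delta}.
\end{equation}

\smallskip\noindent\emph{Step 3: convergence of the energies.}
We show that
\begin{equation}\label{limits}
 \lim_{\delta\downarrow0}\lambda_{\delta}
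 =\lim_{\delta\downarrow0}e_{\delta}=\Lambda .
\end{equation}
Let $\sigma\in\cP(K)$. We use the convexity of $F$, an integration by parts,
\eqref{EL} and the fact that $U=0$ on $K$ to obtain
\[
 \int\sigma F(b_{\sigma})\ge\int\sigma\,[F(a)+z\cdot(b_{\sigma}-a)]
 =\int\sigma\,[F(a)+\dv z-a\cdot z]=\lambda_{\delta}.
\]
Thus $\limsup\lambda_{\delta}\le\Lambda$ by \eqref{dens} and \eqref{conv}. In
particular, $\int\rho\,U_{0}\le\delta\lambda_{\delta}\to0$, so the mass of
$\rho$ outside any neighborhood of $K$ tends to zero.

For the lower bound, put $u:=\rho^{1/p}$ and $N:=p\,G^{1/p}$. Then $N$ is a
norm and $N(\nabla u)^{p}=\rho\,G(a)$. Let $\varepsilon>0$ be so small that
$(1+\varepsilon)K\subset K'$. Choose
$\zeta\in C_{c}^{\infty}((1+\varepsilon)K^{\circ})$ with $0\le\zeta\le1$ and
$\zeta=1$ near $K$. With $\zeta u$ as a test function for $(1+\varepsilon)K$,
we find
\[
 (1+\varepsilon)^{-1}\Lambda^{1/p}\,\|\zeta u\|_{p}
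 \le e_{\delta}^{1/p}+\|u\,N(\nabla\zeta)\|_{p}.
\]
As $\delta\downarrow0$, the norm on the left tends to one and the norm on the
right tends to zero. Since $\varepsilon$ is arbitrary,
$\liminf e_{\delta}\ge\Lambda$. Together with $e_{\delta}\le\lambda_{\delta}$,
this proves \eqref{limits}.

\smallskip\noindent\emph{Step 4: a virial estimate.}
We claim that
\begin{equation}\label{virial}
 \int\rho\,h_{K}(\nabla U)\le\int\rho\,a\cdot z
 +C(\lambda_{\delta}-e_{\delta}).
\end{equation}
Fix $X\in C^{\infty}(\T;\R^{d})$ with $X(x)=x$ on $K'$. For $x\in K'$ and
$y\in K$, convexity gives
$(y-x)\cdot\nabla U_{0}(x)\le U_{0}(y)-U_{0}(x)\le0$. On $\T\setminus K'$ the
function $U_{0}$ has a positive minimum. Therefore
\[
 h_{K}(\nabla U)\le X\cdot\nabla U+CU\qquad\text{on }\T .
\]
Let $B:=DX-\mathrm{Id}$, where $(DX)_{kl}=\partial_{l}X_{k}$. We apply identity
\eqref{stress} below, which is a direct consequence of \eqref{EL}, and
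integrate by parts:
\[
 \int\rho\,X\cdot\nabla U=\int\rho\,\tr(DX\,Dz)
 =\int\rho\,a\cdot z
 +\sum_{k,l}\int\rho\,(a_{k}B_{kl}-\partial_{k}B_{kl})\,z_{l}.
\]
The matrix $B$ vanishes on $K'$, and $1\le CU$ outside $K'$. So
\eqref{Fbounds} bounds the last sum by $C$ times the left-hand side of
\eqref{rest}. This proves \eqref{virial}.

\smallskip\noindent\emph{Step 5: conclusion.}
Let $\sigma_{j}\in\cP(K_{j})$. We apply \eqref{transport} to
$(K_{j},\sigma_{j},r^{j})$ for $j=0,1$ and add the two inequalities. By
\eqref{virial} and $\int\rho\,F(a)\ge e_{\delta}$,
\begin{align*}
 \sum_{j=0}^{1}\sum_{i}r_{i}^{j}\int\sigma_{j}F_{i}(r_{i}^{j}b_{\sigma_{j}})
 &\ge2\int\rho\,\big[F(a)+a\cdot z-h_{K}(\nabla U)\big]\\
 &\ge2e_{\delta}-C(\lambda_{\delta}-e_{\delta}).
\end{align*}
Let $\delta\downarrow0$, using \eqref{conv} and \eqref{limits}, and then take
the infimum over $\sigma_{0}$ and $\sigma_{1}$. In view of \eqref{dens}, this
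yields \eqref{goal} and hence \eqref{BM}. Convexity in $t$ follows from
\eqref{hom} if we apply \eqref{BM} to the pairs $((1-s)K,(1-s)t^{0})$ and
$(sK,st^{1})$ with $0<s<1$.

\smallskip\noindent\emph{Step 6: optimality.}
Let $K=\{|x_{1}|+|x_{2}|\le1\}\subset\R^{2}$ and $N_{i}(\xi)=|\xi_{i}|$. Write
$\gamma:=\lambda_{p}([-1,1])>0$. Product test functions on the rectangles
$[-\varepsilon,\varepsilon]\times[-1+\varepsilon,1-\varepsilon]$ show that
$\cE(K,(0,1))\le\gamma$.

The vertical chord of $K$ over $x_{1}$ has principal frequency
$\gamma(1-|x_{1}|)^{-p}\ge\gamma(1+|x_{1}|)$. Moreover, there is $c>0$ such that
\[
 s^{p+1}\int_{\R}|v'|^{p}+\gamma\int_{\R}|x|\,|v|^{p}\ge cs\int_{\R}|v|^{p}
\]
for all $v\in C_{c}^{\infty}(\R)$ and $s>0$. For $s=1$ this follows from the
Poincar\'e inequality on $[-2,2]$, and the general case follows by scaling.
Combining the two bounds gives $\cE(K,(s,1))\ge\gamma+cs$.

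If $p+1$ is replaced by $q<p+1$, convexity in $t$ would imply that
$\varphi(s):=\cE(K,(s^{q/(p+1)},1))$ is convex on $[0,1]$. Then
$\varphi(s)\le\varphi(0)+s\varphi(1)\le\gamma+s\varphi(1)$. For small $s$ this
contradicts $\varphi(s)\ge\gamma+cs^{q/(p+1)}$. The proof of
Theorem~\ref{th:BM} is complete.

\section{Proof of Theorem~\ref{th:log}}\label{sec:log}

Take $m=d$ and $N_{i}(\xi)=|\xi_{i}|$, and write $f(t):=\cE(K,t)$. For
$D=\mathrm{diag}(D_{1},\dots,D_{d})$ with positive entries, a change of
variables gives
\begin{equation}\label{change}
 \mu_{p}(DK)=f\big(D_{1}^{-p/(p+1)},\dots,D_{d}^{-p/(p+1)}\big).
\end{equation}
On $]0,\infty[^{d}$ the function $f$ is convex by Theorem~\ref{th:BM}, hence
continuous. It is homogeneous of degree $p+1$. Since $K$ is bounded, there is
$c>0$ with $\int|\partial_{i}u|^{p}\ge c\int|u|^{p}$ for all test functions and
all $i$. Consequently, $f$ is strictly increasing in each variable and
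\begin{equation}\label{coercive}
 f(t)\ge c\sum_{i}t_{i}^{p+1}.
\end{equation}

Let $t,t'\in\,]0,\infty[^{d}$, and let $\sqrt{tt'}$ be their componentwise
geometric mean. We claim that
\begin{equation}\label{geom}
 f\big(\sqrt{tt'}\big)^{2}\le f(t)\,f(t'),
\end{equation}
with strict inequality unless $t$ and $t'$ are proportional. By homogeneity we
may assume $f(t)=f(t')=1$. Then monotonicity and convexity give
\[
 f\big(\sqrt{tt'}\big)\le f\big(\tfrac12(t+t')\big)\le1 ,
\]
and the first inequality is strict if $t\neq t'$. This proves the claim.

By \eqref{change}, \eqref{geom} and continuity,
$\tau\mapsto\log\mu_{p}(P^{\tau}K)$ is convex, and strictly convex unless $P$
is a multiple of the identity. By \eqref{coercive}, $f$ attains its minimum on
the set $\{\prod_{i}t_{i}=1\}$. This set is closed under geometric means, and
distinct points of it are not proportional. So the strict form of \eqref{geom}
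excludes a second minimizer.

\section{Proof of the transport inequality}\label{sec:transport}

We now prove Theorem~\ref{th:transport}. Write
\[
 H:=D^{2}V,\qquad M_{i}:=D^{2}F_{i}(a),\qquad z:=DF(a),
\]
so that $Dz=\sum_{i}M_{i}H$. Since $\nabla\rho=-\rho a$,
\begin{equation}\label{J}
 J_{i}:=\int\rho\,a\cdot DF_{i}(a)=\int\rho\,\tr(M_{i}H).
\end{equation}
Differentiating \eqref{EL} with respect to $x_{k}$ gives
$\dv(\partial_{k}z)-a\cdot\partial_{k}z=-\partial_{k}U$, that is,
$\dv(\rho\,\partial_{k}z)=-\rho\,\partial_{k}U$. Hence
\begin{equation}\label{stress}
 \int\rho\,\tr(DY\,Dz)=\int\rho\,Y\cdot\nabla U
 \qquad\text{for all }Y\in C^{\infty}(\T;\R^{d}).
\end{equation}

\smallskip\noindent\emph{Step 1: the coupling.}
Let $\eta$ be the mollifier from Section~\ref{sec:BM} and let $\varepsilon>0$.
Let $x\in\T$ and $w\in\R^{d}$ be independent random points with densities
$\rho$ and $\eta_{\varepsilon}$. Inside expectations, $a$, $H$ and $M_{i}$ are
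evaluated at $x$. The law $\nu$ of
\[
 y:=a(x)+w
\]
is absolutely continuous and has compact support. Let $\psi$ and $\chi$ be the
convex potentials for the pair $(\nu,\sigma)$ described in the Appendix. Then
$x':=\nabla\psi(y)$ has density $\sigma$.

Almost surely, $x'$ lies in $L^{\circ}$, and $\psi$ and $\chi$ have
second-order Taylor expansions at $y$ and $x'$, respectively. Denote their
Hessians at these points by $A$ and $A'$. The function
$(\xi,\xi')\mapsto\psi(\xi)+\chi(\xi')-\xi\cdot\xi'$ is non-negative on
$\R^{d}\times L$ and vanishes at $(y,x')$. The first- and second-order
conditions for a minimum give $\nabla\chi(x')=y$ and
\[
 h\cdot Ah+k\cdot A'k\ge2\,h\cdot k\qquad\text{for all }h,k\in\R^{d}.
\]
We insert $h=HM_{i}^{1/2}e$ and $k=r_{i}M_{i}^{1/2}e$, sum over an orthonormal
basis of vectors $e$, and take expectations. By \eqref{J}, this yields
\begin{equation}\label{CS}
 \E\tr(AHM_{i}H)+r_{i}^{2}\,\E\tr(A'M_{i})\ge2r_{i}J_{i}.
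\end{equation}
Both traces on the left are non-negative. We bound them from above in turn.

\smallskip\noindent\emph{Step 2: the first trace.}
The function $\psi_{\varepsilon}:=\psi*\eta_{\varepsilon}$ is smooth, and its
gradient takes values in the convex set $L$. The singular part of the
distributional Hessian of $\psi$ is non-negative. Therefore
$\E[A\mid x]\le D^{2}\psi_{\varepsilon}(a(x))$. We use \eqref{stress} with
$Y:=\nabla\psi_{\varepsilon}(a)$, for which $DY=D^{2}\psi_{\varepsilon}(a)H$,
and obtain
\begin{equation}\label{first}
 \sum_{i}\E\tr(AHM_{i}H)\le\int\rho\,\tr(DY\,Dz)
 \le\int\rho\,h_{L}(\nabla U).
\end{equation}

\smallskip\noindent\emph{Step 3: the second trace.}
Put $\chi_{\kappa}:=\chi*\eta_{\kappa}$. Integration by parts gives
\[
 \int\sigma\,b_{\sigma}\cdot DF_{i}(\nabla\chi_{\kappa})
 =\int\sigma\,\tr\big(D^{2}F_{i}(\nabla\chi_{\kappa})\,D^{2}\chi_{\kappa}\big).
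\]
As $\kappa\downarrow0$, the gradient and the Hessian of $\chi_{\kappa}$ converge
to those of $\chi$ at every point where $\chi$ has a second-order Taylor
expansion. The gradients are uniformly bounded, and the integrand on the right
is non-negative. By dominated convergence and Fatou's lemma,
\[
 Q_{i}:=\int\sigma\,b_{\sigma}\cdot DF_{i}(\nabla\chi)
 \ge\E\tr\big(D^{2}F_{i}(y)A'\big).
\]
The range of $a$ is compact, $|y-a|\le\varepsilon$, and $D^{2}F_{i}$ is
continuous and positive definite. So there are numbers
$\theta_{\varepsilon}\in\,]0,1]$, tending to one as $\varepsilon\downarrow0$,
such that $D^{2}F_{i}(y)\ge\theta_{\varepsilon}M_{i}$ for all $i$. Hence
\begin{equation}\label{second}
 Q_{i}\ge\theta_{\varepsilon}\,\E\tr(A'M_{i}).
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Combining \eqref{CS}, \eqref{first} and \eqref{second}, we arrive at
\begin{equation}\label{Q}
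 \sum_{i}r_{i}^{2}Q_{i}\ge\theta_{\varepsilon}
 \Big(2\sum_{i}r_{i}J_{i}-\int\rho\,h_{L}(\nabla U)\Big).
\end{equation}
By convexity,
$F_{i}(r_{i}b_{\sigma})\ge F_{i}(\nabla\chi)
+DF_{i}(\nabla\chi)\cdot(r_{i}b_{\sigma}-\nabla\chi)$. We integrate this
against $r_{i}\sigma$ and use $\nabla\chi(x')=y$:
\[
 r_{i}\int\sigma\,F_{i}(r_{i}b_{\sigma})
 \ge r_{i}\,\E\big[F_{i}(y)-y\cdot DF_{i}(y)\big]+r_{i}^{2}Q_{i}.
\]
As $\varepsilon\downarrow0$, the expectation tends to
$\int\rho\,F_{i}(a)-J_{i}$. Summing over $i$, inserting \eqref{Q} and letting
$\varepsilon\downarrow0$ gives \eqref{transport}.

\section{Appendix: Convex potentials and the model equation}

We first state the standard facts used in Section~\ref{sec:transport}. Let
$\nu$ and $\sigma$ be probability measures supported in a closed ball
$\mathcal B$ and in a convex body $L$, respectively, with $\nu$ absolutely
continuous. By Kantorovich duality and Brenier's theorem \cite{Br},
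\cite[Chap.~2]{Vi}, there are functions $\psi,\chi$ on $\R^{d}$ with
\[
 \psi(y)=\max_{x\in L}\big(x\cdot y-\chi(x)\big),\qquad
 \chi(x)=\max_{y\in\mathcal B}\big(x\cdot y-\psi(y)\big),
\]
such that $\nabla\psi$ pushes $\nu$ forward to $\sigma$ and
$\psi(y)+\chi(\nabla\psi(y))=y\cdot\nabla\psi(y)$ for $\nu$-almost every $y$.
Both functions are convex and Lipschitz, and $\nabla\psi\in L$ almost
everywhere.

By Alexandrov's theorem, a finite convex function has a second-order Taylor
expansion at almost every point. Its distributional Hessian is a non-negative
matrix-valued measure. The Hessian in the Taylor expansion is the density of
the absolutely continuous part of this measure. See \cite[Sects.~6.3, 6.4]{EG}.

It remains to solve \eqref{EL}. The gradient estimate below is a two-point
argument in the manner of Ishii and Lions \cite{IL}.

\begin{lemma}\label{lem:exist}
Let $F\in C^{\infty}(\R^{d})$ satisfy $D^{2}F\ge\kappa$ for some $\kappa>0$,
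and let $U\in C^{\infty}(\T)$. Then \eqref{EL}, with $a=\nabla V$, has a
solution $(V,\lambda)\in C^{\infty}(\T)\times\R$.
\end{lemma}

\begin{proof}
We replace $U$ by $sU$, $0\le s\le1$, and use the continuity method for
$V\in C^{2,\alpha}(\T)$ with mean zero. For $s=0$, a solution is $V=0$,
$\lambda=F(0)$. Every $C^{2,\alpha}$ solution is smooth by elliptic regularity.
The linearization at a solution is
\[
 (f,c)\mapsto e^{V}\dv\big(e^{-V}D^{2}F(a)\nabla f\big)-c .
\]
By the Fredholm alternative, it is an isomorphism from
$\{f\in C^{2,\alpha}:\int f=0\}\times\R$ onto $C^{\alpha}$. So the set of $s$
for which a solution exists is open.

For closedness we need bounds that are uniform in $s$. Evaluating the equation
at the extrema of $V$ gives $|\lambda-F(0)|\le\|U\|_{\infty}$. Next, view $V$
as a periodic function on $\R^{d}$. Put $R:=\ell\sqrt d$ and
$\omega(r):=\beta(2Rr-r^{2})$, where $\beta$ is chosen with
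$8\kappa\beta>2\|U\|_{\infty}$. Suppose that
\[
 V(x)-V(y)-\omega(|x-y|),\qquad|x-y|\le R,
\]
has a positive maximum, attained at $(x,y)$. Since $V$ is periodic and $\omega$
is strictly increasing on $[0,R]$, we have $0<|x-y|\le R/2$.

Moving $x$ and $y$ in parallel shows that $\nabla V(x)=\nabla V(y)$ and
$Z:=D^{2}V(y)-D^{2}V(x)\ge0$. Moving them in opposite directions along
$e:=(x-y)/|x-y|$ shows that $e\cdot Ze\ge-4\omega''=8\beta$. We subtract the
equations at $x$ and $y$. The terms that depend only on the gradient cancel,
and we get
\[
 8\kappa\beta\le\tr\big(D^{2}F(\nabla V(x))\,Z\big)
 =s\big(U(x)-U(y)\big)\le2\|U\|_{\infty},
\]
a contradiction. Hence $|\nabla V|\le2R\beta$.

On this range of gradients the equation is uniformly elliptic and in divergence
form. The H\"older estimate for the gradient \cite[Thm.~13.1]{GT} and the
Schauder estimates now bound all derivatives of $V$ uniformly in $s$. So the
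set of admissible $s$ is closed, and it contains $s=1$.
\end{proof}

\begin{thebibliography}{CNV}

\bibitem[BK]{BK} Belloni, M., Kawohl, B.: The pseudo-$p$-Laplace eigenvalue
problem and viscosity solutions as $p\to\infty$. \emph{ESAIM Control Optim.
Calc. Var.} \textbf{10}, 28--52 (2004).

\bibitem[BL]{BL} Brascamp, H.~J., Lieb, E.~H.: On extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for
log concave functions, and with an application to the diffusion equation.
\emph{J. Funct. Anal.} \textbf{22}, 366--389 (1976).

\bibitem[Br]{Br} Brenier, Y.: Polar factorization and monotone rearrangement of
vector-valued functions. \emph{Comm. Pure Appl. Math.} \textbf{44}, 375--417
(1991).

\bibitem[CCS]{CCS} Colesanti, A., Cuoghi, P., Salani, P.: Brunn--Minkowski
inequalities for two functionals involving the $p$-Laplace operator.
\emph{Appl. Anal.} \textbf{85}, 45--66 (2006).

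\bibitem[CFM]{CFM} Cordero-Erausquin, D., Fradelizi, M., Maurey, B.: The (B)
conjecture for the Gaussian measure of dilates of symmetric convex sets and
related problems. \emph{J. Funct. Anal.} \textbf{214}, 410--427 (2004).

\bibitem[CK]{CK} Cordero-Erausquin, D., Klartag, B.: Moment measures.
\emph{J. Funct. Anal.} \textbf{268}, 3834--3866 (2015).

\bibitem[CNV]{CNV} Cordero-Erausquin, D., Nazaret, B., Villani, C.: A
mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg
inequalities. \emph{Adv. Math.} \textbf{182}, 307--332 (2004).

\bibitem[EG]{EG} Evans, L.~C., Gariepy, R.~F.: \emph{Measure theory and fine
properties of functions}. CRC Press, Boca Raton, 1992.

\bibitem[FP]{FP} Faifman, D., Polterovich, I.: The Faber--Krahn position of
convex bodies and Gaussian measure inequalities. Preprint arXiv:2607.21539
(2026).

\bibitem[GT]{GT} Gilbarg, D., Trudinger, N.~S.: \emph{Elliptic partial
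differential equations of second order}, 2nd ed. Springer, Berlin, 1983.

\bibitem[IL]{IL} Ishii, H., Lions, P.-L.: Viscosity solutions of fully
nonlinear second-order elliptic partial differential equations.
\emph{J. Differential Equations} \textbf{83}, 26--78 (1990).

\bibitem[Sa]{Sa} Santambrogio, F.: Dealing with moment measures via entropy and
optimal transport. \emph{J. Funct. Anal.} \textbf{271}, 418--436 (2016).

\bibitem[Vi]{Vi} Villani, C.: \emph{Topics in optimal transportation}.
Amer. Math. Soc., Providence, 2003.

\bibitem[WX]{WX} Wang, G., Xia, C.: A Brunn--Minkowski inequality for a
Finsler--Laplacian. \emph{Analysis} \textbf{31}, 103--115 (2011).

\end{thebibliography}

\end{document}
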